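\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\CO}{\mathcal{O}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\af}{\mathbf{A}_f}
\newcommand{\Qpb}{\overline{\QQ}_p}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\sub}{\mathrm{sub}}
\newcommand{\ad}{\mathrm{ad}}
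\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\rb}{\bar{\rho}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Coherent Taylor-Wiles without boundary computations]{The Taylor-Wiles method for coherent cohomology, without boundary computations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Atanasov and Harris proved that the integral coherent cohomology of a unitary Shimura variety, in the range of the Lan-Suh vanishing theorem and under the minimal Taylor-Wiles hypotheses, is free over the localized Hecke algebra, and that this algebra is a deformation ring and a complete intersection. We give a shorter proof. The main step is to show that the boundary cohomology is Eisenstein. We do this without computing it: Hasse invariants reduce the question to classes supported at finitely many points of the minimal compactification, and such classes can be twisted by a Dirichlet character in a way that no irreducible Galois representation allows.
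\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

When the deformation problem is minimal, the Taylor-Wiles method gives information about Hecke modules as well as about Galois representations. Harris \cite{H13} applied it to the coherent cohomology of compact unitary Shimura varieties. The main theorem of Atanasov and Harris \cite[\S 4]{AH} removes the compactness hypothesis. It asserts that, after localization at a suitable residual representation $\rb$,
\begin{itemize}
\item the Hecke algebra $\TT$ is the minimal deformation ring of $\rb$, and is a local complete intersection;
\item the cohomology of a toroidal compactification, with coefficients in the canonical extension of an automorphic vector bundle, is free over $\TT$.
\end{itemize}
The purpose of this paper is to give a simpler proof of that theorem, including its version with types. It appears below as Theorem \ref{main}.

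The method needs the localized cohomology to lie in one degree. Lan and Suh \cite{LS2} prove this for interior cohomology, so one must show that the cohomology of the boundary, torsion included, vanishes at an irreducible $\rb$. This is the hard part of \cite{AH}. Following Harris-Zucker \cite{HZ} and Newton-Thorne \cite{NT}, its last two sections take the toroidal boundary apart by means of a nerve spectral sequence, compactified Kuga families and Borel-Serre strata. They then apply Scholze's theorem \cite{Sch} on torsion classes to the linear factors of the Levi subgroups.

We use none of this. Suppose that the eigensystem of $\rb$ occurs in the boundary cohomology modulo $p$.
\begin{itemize}
\item[(i)] Cut the special fiber by generalized Hasse invariants until the next one acts bijectively on the localized cohomology. An eigenclass of large weight then comes from arbitrarily negative weights. This forces it to be supported at finitely many points of the minimal compactification.
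\item[(ii)] A class with finite support can be multiplied by any function on points, continuous or not. We multiply it by a function of the cusp, built from a character $\chi$ of order $4$ and prime conductor $\ell$. The eigenvalues at primes of norm $1$ modulo $\ell$ do not change.
\item[(iii)] If $\rb$ were irreducible, the Galois representation of the new class would be a twist of $\rb$, hence scalar on inertia at $\ell$. But the nebentypus of the new class contains both $\chi$ and $\chi^{-1}$.
\end{itemize}
On a modular curve, (ii) turns an Eisenstein series of type $\eta_1\oplus\eta_2$ into one of type $\eta_1\chi\oplus\eta_2\chi^{-1}$. In general it uses only the adelic indexing of the cusps. The only Galois representations we import are those attached, in characteristic zero, to the unitary group we started with.

Moving eigensystems between weights and strata with Hasse invariants is an idea of Serre \cite{Se}, developed by Emerton-Reduzzi-Xiao \cite{ERX}, Boxer \cite{Box} and Goldring-Koskivirta \cite{GK}; see also Reppen \cite{Re}. Lemma \ref{existence} is a version of the construction of Galois representations in \cite{Box,GK}, on which \cite{AH} also relies. Twisting a Levi factor in order to separate the pieces of an Eisenstein parameter is familiar from \cite{HLTT,Sch}. What appears to be new is the reduction to finite support, and its use to twist boundary classes whose structure one does not know.

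The rest of the proof is shortened in two places. An exactness argument replaces Nakajima's theorem and the Hecke action on perfect complexes. Brochard's freeness criterion replaces patching, as it does for modular curves in \cite[\S 3]{Br}. We keep from \cite{AH} the use of the Lan-Suh theorem, Thorne's local results \cite{Th}, and Atanasov's argument that the diamond coverings are \'etale.

Sections \ref{shimura} and \ref{hecke} fix notation and state the theorem on the boundary. Sections \ref{diamond} and \ref{TW} deduce the main theorem from it. The theorem on the boundary is proved in Section \ref{boundary}, which does not depend on Sections \ref{diamond} and \ref{TW}.

\subsection*{Conventions}
Let $F$ be a CM field with maximal totally real subfield $F^+$. A place of $F$ or $F^+$ is \emph{split} if it is split in $F/F^+$. The prime $p$ is odd and unramified in $F$, and the places above it are split. We write $\Gamma_E$ for the absolute Galois group of a field $E$, $\Gamma_v$ for a decomposition group, $k_w$ for the residue field at $w$, $q_w$ for its order, and $\epsilon$ for the cyclotomic character. Fix $\Qpb\simeq\mathbb{C}$. The coefficient ring $\CO\subset\Qpb$ is a sufficiently large $p$-adic integer ring, with uniformizer $\varpi$ and residue field $k$. Class field theory and the local Langlands correspondence are normalized as in \cite{CHT,Th}.

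\section{Unitary Shimura varieties and their compactifications}\label{shimura}

\subsection{Integral models}
Let $V$ be a nondegenerate hermitian space of dimension $n$ over $F$, let $U/F^+$ be its unitary group, and let $G/\QQ$ be its group of similitudes with rational multiplier. If $v=ww^c$ is split, then $U(F_v^+)=GL_n(F_w)$ is a direct factor of $G(\af)$. We assume that $G$ is unramified at $p$ and fix a hyperspecial subgroup $K_p$. A \emph{level} is a neat open compact subgroup $K=K_pK^p$ of $G(\af)$.

Let $\bbS_K$ be the smooth model over $\CO$ of the Shimura variety of level $K$, and let $d$ be its relative dimension. Let $\beta:X_K\to X_K^*$ be the map from a toroidal to the minimal compactification. We suppress the cone decomposition, which is taken smooth, projective and sufficiently fine. We use the following standard facts \cite[Chapters 6 and 7]{Lan}, \cite{Lan12}.

\begin{itemize}
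\item[(G1)] $X_K$ is smooth and projective over $\CO$, and its boundary $D$ is a relative divisor with normal crossings. The scheme $X_K^*$ is normal and projective, and the Hodge line bundle $\omega$ descends to an ample bundle on it. We write $\CC(a)=\CC\otimes\omega^a$.
\item[(G2)] If $g\in G(\af^p)$ and $g^{-1}K'g\subset K$, the finite \'etale map $\bbS_{K'}\to\bbS_K$ defined by $g$ extends to a finite map $X^*_{K'}\to X^*_K$. For compatible cone decompositions it extends to $X_{K'}\to X_K$, and this map is finite if the cones are the same. We call all these \emph{transition maps} and denote them by $\varphi$. The higher direct images of $\CO_{X_{K'}}$ and $\CO_{X_{K'}}(-D)$ under $\varphi$ vanish.
\item[(G3)] A finite free $\CO$-representation of the Levi factor of the Hodge parabolic defines an automorphic bundle $\CE$. Its canonical extension $\CE^\can$ is compatible with pullback by transition maps. We put $\CE^\sub=\CE^\can(-D)$. The bundle $\Omega^d$ is automorphic, with canonical extension $\Omega^d_{X_K}(\log D)$.
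\end{itemize}
We also use the relative vanishing theorem \cite[Theorem 3.9]{LanK}:
\begin{itemize}
\item[(G4)] $R^i\beta_*\CE^\sub=0$ for $i>0$.
\end{itemize}

\subsection{Cusps}\label{cusps}
Fix a maximal flag of nonzero isotropic subspaces $W_m\subset V$, with $\dim_FW_m=m$. Let $P_m\subset G$ be the stabilizer of $W_m$. Let $\delta_m:P_m\to\mathbb{G}_m$ be the determinant of its action on the $\QQ$-vector space $V/W_m^\perp$, and put $P_m^1=\ker\delta_m$. The values of $\delta_m$ on $P_m(\QQ)$ are norms from $F$, so they are positive.

The boundary of $X_K^*$ is stratified by cusp labels, just as in characteristic zero \cite[Theorem 7.2.4.1]{Lan}, \cite{Lan12}, \cite[\S 6]{P}. A cusp label determines a \emph{rank} $m$ and a class in
\[
P_m(\QQ)P_m^1(\af)\backslash G(\af)/K,
\]
because the group of the mixed Shimura datum at the cusp acts trivially on $V/W_m^\perp$. The transition map defined by $g$ preserves $m$ and multiplies the class on the right by $g$. We regard a function on this double coset space as a function on the points of $X_K^*$, equal to zero off the strata of rank $m$.

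\section{Hecke algebras and Galois representations}\label{hecke}

\subsection{Pullback and trace}\label{operators}
Put $\CA_\sub=\CO_{X_K}(-D)$, $\CA_\can=\CO_{X_K}$ and $\CA_\partial=\CO_D$. Let $\CC$ be a family of coherent sheaves on the $X_K$, with compatible isomorphisms $L\varphi^*\CC\simeq\CC$ for the transition maps under consideration. Examples are $\CE^\can$ and $\CE^\can/\varpi$. For $?\in\{\sub,\can,\partial\}$ define
\[
H^i_?(K,\CC)=H^i(X_K,\CC\otimes^L\CA_?).
\]
There is a long exact sequence
\begin{equation}\label{les}
\cdots\to H^i_\sub(K,\CC)\to H^i_\can(K,\CC)\to H^i_\partial(K,\CC)\to\cdots.
\end{equation}

By (G2), $R\varphi_*\CA_?=\varphi_*\CA_?$. Pullback of functions and the trace $\Tr$ of function fields give $\CO_{X_K}$-linear maps $\CA_?\to\varphi_*\CA_?\to\CA_?$, first for $?=\sub,\can$, and then for $\partial$ by passing to the quotient. The projection formula now gives maps $\varphi^*$ and $\tr_\varphi$ on cohomology. They are defined locally over $X_K^*$, and
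\begin{equation}\label{projection}
\tr_\varphi(u\cdot\varphi^*s)=\Tr(u)\,s
\end{equation}
for a local section $u$ of $\varphi_*\CO_{X^*_{K'}}$. This identity, transitivity, and the double coset formula all come from identities between maps of torsion-free sheaves, which may be checked over $\bbS_K$. As usual, it follows that the groups $H^i_?(K,\CC)$ do not depend on the cone decomposition and carry an action of Hecke operators $\tr_{\varphi_1}\circ\varphi_2^*$. These commute with \eqref{les} and with changes of level at other primes.

Let $Z$ be a finite set of primes, containing $p$, outside which $K$ is a product of hyperspecial subgroups. Let $\CH$ be the commutative $\CO$-algebra generated by the standard operators $T_{w,1},\dots,T_{w,n},T_{w,n}^{-1}$ at the split places $w$ not above $Z$. A semisimple representation $\sigma$ of $\Gamma_F$ is \emph{attached} to an eigensystem $\lambda$ of $\CH$ if it is unramified at all these $w$ and
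\[
\det(X-\sigma(\Frob_w))=X^n+\sum_{i=1}^n(-1)^iq_w^{i(i-1)/2}\lambda(T_{w,i})X^{n-i}.
\]

\subsection{Characteristic zero}
Say that an automorphic bundle has \emph{weight} $\mu$, a dominant weight of $G$, if in characteristic zero it comes from the irreducible representation of highest weight $\mathbf{w}\cdot\mu$ for a Kostant representative $\mathbf{w}$. We fix a bundle $\CF$ of weight $\mu$. For $a\gg0$ the bundles $\CF(a)$ and $(\CF^\vee\otimes\Omega^d)(a)$ also have weights in this sense, and these are regular if $\mu$ is.

As in \cite{H13,AH}, we take the following known results as given. Part (i) is in \cite{H90}. Part (ii) combines base change \cite{Lab,Sh,KMSW} with \cite[Theorem 2.1.1]{BLGGT}.

\begin{thm}\label{charzero}
Let $\CE$ be an automorphic bundle of weight $\mu'$.

(i) The image of $\varinjlim H^i(X_{K,\Qpb},\CE^\sub)\to\varinjlim H^i(X_{K,\Qpb},\CE^\can)$ is a semisimple $G(\af^p)$-module. Its constituents come from discrete automorphic representations $\pi$ of $G$ that are cohomological of weight $\mu'$ and unramified at $p$.

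(ii) To such a $\pi$ is attached $\rho_\pi:\Gamma_F\to GL_n(\Qpb)$, with $\rho_\pi^c\simeq\rho_\pi^\vee\epsilon^{1-n}$. It is crystalline above $p$, with distinct Hodge-Tate weights determined by $\mu'$. It is unramified above each $v\nmid p$ at which $\pi$ has a vector fixed by a hyperspecial subgroup of $U(F^+_v)$. At a split place $w\nmid p$ it corresponds to $\pi_w$ up to semisimplification. If $\rho_\pi$ is irreducible, then each such $\pi_w$ is generic and the correspondence holds up to Frobenius semisimplification.
\end{thm}

\subsection{Characteristic $p$}
The next theorem is proved in \S\ref{boundary}. It needs no condition on the size of $p$.

\begin{thm}\label{eisenstein}
Let $\lambda:\CH\to\bar k$ occur in $H^i_?(K,\CF^\can/\varpi)\otimes\bar k$.

(i) There is a representation $\sigma_\lambda:\Gamma_F\to GL_n(\bar k)$ attached to $\lambda$.

(ii) If $?=\partial$, then $\sigma_\lambda$ is reducible.
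\end{thm}

Until the end of \S\ref{TW} we impose the \emph{Lan-Suh conditions}, as \cite{AH} does: $\mu$ is $p$-small, is sufficiently regular \cite[7.18]{LS1}, and satisfies the inequality \cite[7.22]{LS1}. They are used only through the vanishing theorem of \cite[\S\S 7--8]{LS2}, which gives an integer $i_0=i_0(\CF)$ such that, at every level,
\begin{equation}\label{LS}
H^i_\sub(K,\CF^\can/\varpi)\to H^i_\can(K,\CF^\can/\varpi)\quad\text{is zero for }i\ne i_0.
\end{equation}

Let $\fm\subset\CH$ be a maximal ideal to which an absolutely irreducible $\rb:\Gamma_F\to GL_n(k)$ is attached. By Theorem \ref{eisenstein}(i) and Chebotarev's theorem, localization of cohomology at $\fm$ is unaffected by enlarging $Z$, and we do so whenever the level is changed. Put
\[
H(K)=H^{i_0}(X_K,\CF^\can)_\fm.
\]

\begin{prop}\label{onedegree}
The group $H^i_\can(K,\CF^\can/\varpi)_\fm$ is zero for $i\neq i_0$ and is $H(K)/\varpi$ for $i=i_0$. The $\CO$-module $H(K)$ is free and coincides with $H^{i_0}(X_K,\CF^\sub)_\fm$.
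\end{prop}

\begin{proof}
By Theorem \ref{eisenstein}(ii), $H^*_\partial(K,\CF^\can/\varpi)_\fm=0$. So the maps \eqref{LS} become isomorphisms at $\fm$, which gives the vanishing. The rest follows from Nakayama's lemma and the sequences
\[
0\to H^i_?(K,\CF^\can)/\varpi\to H^i_?(K,\CF^\can/\varpi)\to H^{i+1}_?(K,\CF^\can)[\varpi]\to0.\qedhere
\]
\end{proof}

\section{Diamond operators}\label{diamond}

Let $K'\subset K$ be levels, with $K'$ normal in $K$, and put $\Delta=K/K'$. The proof of the first lemma is Atanasov's; see \cite[\S 1.4]{AH}.

\begin{lem}\label{etale}
If $\Delta$ is a $p$-group, a smooth cone decomposition for $K$ is also smooth for $K'$, and $X_{K'}\to X_K$ is then an \'etale $\Delta$-torsor.
\end{lem}

\begin{proof}
A unipotent element of $K^p$ generates a closed subgroup of pro-order prime to $p$, so it lies in $K'$. The torus embeddings at the cusps are defined by the lattices $N(\QQ)\cap gKg^{-1}$, where $N$ is the center of the unipotent radical of some $P_m$. These lattices are therefore the same for $K$ and $K'$. This proves smoothness. It also shows that the finite map $X_{K'}\to X_K$ is unramified at the generic points of $D$, which have characteristic zero. The map is a $\Delta$-torsor over $\bbS_K$, so purity of the branch locus completes the proof.
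\end{proof}

\begin{prop}\label{free}
Pullback identifies $H(K)$ with $H(K')^\Delta$. If $\Delta$ is a $p$-group, then $H(K')$ is free over $\CO[\Delta]$.
\end{prop}

\begin{proof}
Suppose first that $\Delta$ is a $p$-group. The torsor turns a finite $k[\Delta]$-module $N$ into a vector bundle $\mathcal{L}_N$ on $X_K\otimes k$. This bundle is compatible with the Hecke correspondences outside $Z$, so we may form
\[
\Phi^i(N)=H^i_\can(K,\CF^\can\otimes\mathcal{L}_N)_\fm.
\]
Every $N$ is an iterated extension of copies of $k$. Hence $\Phi^i=0$ for $i\ne i_0$ by Proposition \ref{onedegree}, and $\Phi^{i_0}$ is exact. It follows that $\Phi^{i_0}(k[\Delta])=H(K')/\varpi$ has $\Delta$-invariants $\Phi^{i_0}(k)=H(K)/\varpi$, of dimension $e$ say, and has total dimension $e|\Delta|$. It embeds in the injective hull $k[\Delta]^e$ of its invariants, so it is free. As $H(K')$ is torsion-free, it is free over $\CO[\Delta]$. The map $H(K)\to H(K')^\Delta$ is then an isomorphism modulo $\varpi$, hence an isomorphism.

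In general let $K''/K'$ be a Sylow $p$-subgroup of $\Delta$. We have shown that $H(K'')=H(K')^{K''}$. Since $[K:K'']$ is a unit, the trace identifies $H(K)$ with the $K$-invariant elements of this module.
\end{proof}

\section{The Taylor-Wiles argument}\label{TW}

\subsection{The deformation problem}\label{problem}
Fix a level $K$. Let $S$ be a finite set of finite places of $F^+$, prime to $p$, containing those that ramify in $F$ and those at which $K\cap U(F_v^+)$ is not hyperspecial.

We allow type data on a possibly empty set $S^+\subset S$ of split places. For $v\in S^+$, the level has a factor $K_v$ which is normal in a compact open subgroup $K_v^+\subset U(F_v^+)$, and $\Lambda_v$ is a finite free $\CO$-representation of $K_v^+/K_v$. We assume that $p\nmid[K_v^+:K_v]$; this holds under the banality hypothesis of \cite{AH}. For any level $K'$ with the same factors at $S^+$, put
\[
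M(K')=\Hom_{\prod K_v^+}\Bigl(\bigotimes\Lambda_v,\,H(K')\Bigr).
\]
This is a functorial direct summand of a sum of copies of $H(K')$, so Proposition \ref{free} holds for it. Let $M=M(K)$, and let $\TT$ be the image of $\CH$ in $\mathrm{End}(M)$. We assume that $M\neq0$. Equivalently, $\rb$ is the reduction of the representation attached to some homomorphism $\TT\to\Qpb$.

Let $\CG_n$ be the group of \cite[\S 2.1]{CHT}. Then $\rb$ extends to $\bar r:\Gamma_{F^+}\to\CG_n(k)$. Its multiplier is the reduction of a character $\xi$, which is $\epsilon^{1-n}$ or its twist by the quadratic character of $F/F^+$. Let $R$ be the universal ring for deformations of $\bar r$ with multiplier $\xi$ that are
\begin{itemize}
\item unramified at the finite places outside $S$ and $p$;
\item Fontaine-Laffaille above $p$, with the weights determined by $\mu$, which we assume to lie in the Fontaine-Laffaille range;
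\item unrestricted at $v\in S\setminus S^+$;
\item of type $\CD_v$ at $v\in S^+$.
\end{itemize}
Here $\CD_v$ is the local deformation problem \cite[Definition 2.2.2]{CHT} belonging to the type. We use only that it contains each lift in characteristic zero whose associated representation of $U(F^+_v)$ admits a nonzero $K_v^+$-map from $\Lambda_v$. Write $\ad=\ad\,\bar r$ and $h^i=\dim_kH^i$. Let $L_v\subset H^1(\Gamma_v,\ad)$ be the tangent space of the condition at $v$. For $v\in S$ the condition is \emph{minimal} if
\[
\dim L_v=h^0(\Gamma_v,\ad).
\]

By Proposition \ref{onedegree} and Theorem \ref{charzero}, $\TT$ is reduced and flat over $\CO$, and each of its $\Qpb$-points carries some $\rho_\pi$. Carayol's lemma glues these into a deformation of $\bar r$ over $\TT$, as in \cite[Proposition 3.4.4]{CHT}. The local conditions are closed and hold at every point, so they hold over $\TT$. We obtain the classifying map $R\to\TT$. It is surjective, since its image contains the coefficients of the characteristic polynomials of Frobenius.

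\begin{thm}[Atanasov-Harris]\label{main}
Suppose that $\mu$ satisfies the Lan-Suh and Fontaine-Laffaille conditions, that $\rb$ is absolutely irreducible with $\rb(\Gamma_{F(\zeta_p)})$ adequate in the sense of \cite{Th}, and that the deformation condition is minimal at every $v\in S$. Then $R\to\TT$ is an isomorphism, $\TT$ is a local complete intersection, and $M$ is free over $\TT$.
\end{thm}

\begin{rmk}
At a place $w$ ramified over $F^+$, \cite{AH} assumes that $\rb$ is unramified and that $H^0(\Gamma_{F_w},\ad\,\rb(1))=0$. By local duality this implies minimality. It also forces every lift of $\rb|_{\Gamma_{F_w}}$ to be unramified, so $R$ is the same whether or not that is imposed.

As in \cite{CHT} and \cite[\S 5]{AH}, we generate $\TT$ by the operators at split places, which are the ones that define the classifying map. Localizing instead at a maximal ideal of the algebra of all unramified operators on $G$ replaces $M$ by a direct summand, which is again free over $R$.
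\end{rmk}

\subsection{Auxiliary primes}
A \emph{Taylor-Wiles prime} is a split place $v=ww^c$, not in $S$ or above $Z$, with $q_w\equiv1\pmod p$ and $\rb(\Frob_w)$ semisimple, together with an eigenspace of $\rb(\Frob_w)$. Let $e_v$ be the projector onto this eigenspace and $n_v$ its rank. Thorne's local condition at $v$ \cite[\S 4]{Th} allows the lifts $\rho_1\oplus\rho_2$, where $\rho_2$ lifts the chosen eigenspace, inertia acts on $\rho_2$ by scalars, and $\rho_1$ is unramified. Its tangent space $L_v$ is spanned by the unramified classes and by $e_v$ times a ramified homomorphism $\Gamma_v\to k$. Thus $\dim L_v=h^0(\Gamma_v,\ad)+1$, and $L_v^\perp$ consists of the unramified classes $\kappa$ with $\tr(e_v\kappa(\Frob_w))=0$.

For a finite set $Q$ of such primes, let $R_Q$ be the deformation ring with these conditions at $Q$. Let $\Delta$ be the maximal $p$-quotient of $\prod_{v\in Q}k_w^\times$. The scalar characters of inertia make $R_Q$ an $\CO[\Delta]$-algebra, and $R_Q/\mathfrak{a}R_Q=R$ for the augmentation ideal $\mathfrak{a}$.

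The following is the argument of \cite[Proposition 4.4]{Th}. We include it because $S$ may contain places that are not split.

\begin{lem}\label{primes}
There is a set $Q$ for which $R_Q$ is topologically generated over $\CO$ by $|Q|$ elements.
\end{lem}

\begin{proof}
The number of generators is the dimension $h^1_Q$ of the Selmer group of $\ad$ defined by the $L_v$. Let $h^1_{Q^\perp}$ be the dimension of the dual Selmer group. Since $h^0(\Gamma_{F^+},\ad)=0$, the Greenberg-Wiles formula gives
\[
h^1_Q-h^1_{Q^\perp}\le\sum_v\bigl(\dim L_v-h^0(\Gamma_v,\ad)\bigr).
\]
The places above $p$ contribute $[F^+:\QQ]n(n-1)/2$ in total \cite[\S 2.4.1]{CHT}. Each real place contributes at most $-n(n-1)/2$, because the invariants there form an orthogonal or symplectic Lie algebra. Each place of $Q$ contributes $1$, and all other places contribute $0$. So $h^1_Q\le|Q|+h^1_{Q^\perp}$.

Adding a prime to $Q$ imposes the condition $\tr(e_v\kappa(\Frob_w))=0$ on the dual Selmer group. It therefore suffices to find, for each nonzero $\kappa\in H^1(\Gamma_{F^+},\ad(1))$, a Taylor-Wiles prime at which this condition fails. Let $B=\rb(\Gamma_{F(\zeta_p)})=\mathrm{Gal}(E/F(\zeta_p))$. Adequacy implies that $H^1(B,\ad)=0$, and that for every simple $B$-submodule $W\subset\ad$ some semisimple $b\in B$ has an eigenprojector $e$ with $\tr(eW)\neq0$. Since $p\nmid[F(\zeta_p):F^+]$, the first property shows that $\kappa|_{\Gamma_E}$ is a nonzero equivariant homomorphism. The second then gives $b$, $e$ and $\tau\in\Gamma_E$ with $\tr(e\kappa(\tau))\ne0$. Lift $b$ to $\gamma\in\Gamma_{F(\zeta_p)}$. As $\kappa(\tau\gamma)=\kappa(\tau)+\kappa(\gamma)$, the function $\tr(e\kappa(\cdot))$ is nonzero at $\gamma$ or at $\tau\gamma$. Chebotarev's theorem supplies the prime.
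\end{proof}

Fix such a $Q$. Put $G_Q=\prod_{v\in Q}GL_n(F_w)$ and write $K=K^QK_Q$, with $K_Q\subset G_Q$. Let $K_0\subset K_Q$ be the product of the parahoric subgroups of types $(n-n_v,n_v)$. The determinants of the second blocks define a surjection $K_0\to\Delta$; let $K_1$ be its kernel. Let $\tilde R$ be the deformation ring with no condition at $Q$, so that $R_Q$ is a quotient of $\tilde R$. We quote Thorne's local results \cite[Propositions 5.9 and 5.12]{Th}, combined as in the proof of \cite[Theorem 6.8]{Th}.

\begin{prop}[Thorne]\label{thorne}
Let $\Pi$ be a smooth $\tilde R[G_Q]$-module whose invariants under every open compact subgroup are finite free over $\CO$. Suppose that $\Pi\otimes\Qpb$ is a direct sum of irreducible generic representations of $G_Q$, and that $\tilde R$ acts on each summand through a point whose Galois representation corresponds to that summand at the places of $Q$. Then the $\tilde R[\Delta]$-module $\Pi^{K_1}$ has a direct summand $\Pi_1$ such that
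\begin{itemize}
\item[(a)] $\Pi_1^\Delta\simeq\Pi^{K_Q}$ as $\tilde R$-modules;
\item[(b)] $\tilde R$ acts on $\Pi_1$ through $R_Q$, and $\Delta=K_0/K_1$ acts through $\CO[\Delta]\to R_Q$.
\end{itemize}
\end{prop}

\subsection{Proof of Theorem \ref{main}}
We use Brochard's criterion \cite[Theorem 1.1]{Br}: \emph{let $A\to A'$ be a local map of Noetherian local rings whose embedding dimensions satisfy $\mathrm{edim}\,A'\le\mathrm{edim}\,A$. If a nonzero finite $A'$-module is flat over $A$, then it is free over $A'$, and $A'/\fm_AA'$ is a complete intersection of dimension zero.}

Let $\Pi=\varinjlim M(K^QK_Q')$, the limit being over the open subgroups $K_Q'\subset K_Q$. The construction of the classifying map makes $\tilde R$ act on each term. The actions are compatible, because $\tilde R$ acts on the part belonging to $\pi$ through the point defined by $\rho_\pi$. By Proposition \ref{free}, $\Pi^{K_Q'}=M(K^QK'_Q)$. By Proposition \ref{onedegree} and Theorem \ref{charzero}, $\Pi$ satisfies the hypotheses of Proposition \ref{thorne}.

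The module $\Pi^{K_1}$ is free over the local ring $\CO[\Delta]$ by Proposition \ref{free}, and hence so is $\Pi_1$. The norm therefore gives
\[
\Pi_1/\mathfrak{a}\Pi_1\simeq\Pi_1^\Delta\simeq M\ne0.
\]
Since $\Delta$ is a product of $|Q|$ nontrivial cyclic $p$-groups, Lemma \ref{primes} gives
\[
\mathrm{edim}\,R_Q\le1+|Q|=\mathrm{edim}\,\CO[\Delta].
\]
By Brochard's criterion, $\Pi_1$ is free over $R_Q$ and $R/\varpi$ is a complete intersection. Reducing modulo $\mathfrak{a}$, we find that $M$ is free over $R$. In particular $R$ acts faithfully on $M$, so $R\to\TT$ is an isomorphism. Finally, $\TT$ is flat over $\CO$ and $\TT/\varpi$ is a complete intersection, so $\TT$ is one too. \qed

\section{Proof of Theorem \ref{eisenstein}}\label{boundary}

In this section we replace $\CO$ by its strict henselization, so that $k=\bar k$.

\subsection{Hasse invariants}
Following \cite{Box,GK}, we use a chain of closed subschemes
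\[
X_K\otimes k=Y_0\supset Y_1\supset\dots\supset Y_{d+1}=\emptyset,
\]
in which $Y_{j+1}$ is the zero scheme of a non-zero-divisor $h_j\in H^0(Y_j,\omega^{N_j})$, with $N_j>0$. The $Y_j$ and $h_j$ are compatible with pullback by all transition maps.

We recall how to obtain it. The special fiber has a map to the smooth stack of $G$-zips, compatible with the transition maps \cite[Theorem 6.2.1]{GK}, and this map is smooth \cite[Theorem 1.2]{An}. The stack has finitely many strata, of codimension at most $d$. On the closure of each there is a section of a positive power of $\omega$ whose nonvanishing locus is the stratum \cite[Corollary I.2.1]{GK}. Suppose that a closed substack has been cut out by a regular sequence. Suitable powers of the sections on its irreducible components glue to a section on the reduced substack, and a $p$-power of this lifts to the substack itself. The lift is a non-zero-divisor, because the substack is Cohen-Macaulay. Iterate, and pull back.

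The sheaves $\CF^\can(a)|_{Y_j}$ form a family as in \S\ref{operators}, since $Y_j$ is cut out by the same regular sequence at every level. Write
\[
H^i_?(K,j,a)=H^i_?(K,\CF^\can(a)|_{Y_j}).
\]
These are finite-dimensional over $k$, and there are Hecke-equivariant exact sequences
\begin{equation}\label{hasse}
\cdots\to H^i_?(K,j,a)\xrightarrow{h_j}H^i_?(K,j,a+N_j)\to H^i_?(K,j+1,a+N_j)\to\cdots.
\end{equation}

The next lemma contains Theorem \ref{eisenstein}(i).

\begin{lem}\label{existence}
If $\lambda$ occurs in some $H^i_?(K,j,a)$, there is a representation $\sigma_\lambda$ attached to it.

Suppose also that $w\nmid p$ is a split place above $Z$, and that an Iwahori subgroup of $GL_n(F_w)$ normalizes $K$ and has its pro-unipotent radical in $K$, so that $(k_w^\times)^n$ acts on cohomology. If $\lambda$ occurs together with a character $\theta=(\theta_1,\dots,\theta_n)$ of this group whose components are not all equal, then inertia at $w$ does not act by scalars in $\sigma_\lambda$.
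\end{lem}

\begin{proof}
Let $\fn$ be the maximal ideal of $\CH[(k_w^\times)^n]$ given by a pair $(\lambda,\theta)$ for which the conclusion fails; for the first assertion, omit $\theta$ throughout. We show that all the groups vanish at $\fn$.

For $a\gg0$ the bundle $\CF^\sub(a)$ on $X_K$ has no higher cohomology, by (G4) and ampleness. So a pair that occurs in $H^*_\sub(K,0,a)$ lifts to a pair $(\tilde\lambda,\tilde\theta)$ in $H^0(X_K,\CF^\sub(a))\otimes\Qpb$, and comes from a $\pi$ as in Theorem \ref{charzero}. The Iwahori subgroup acts by $\tilde\theta$ on a vector of $\pi_w$. Hence $\pi_w$ is a subquotient of a principal series induced from tame characters that extend the $\tilde\theta_i$ \cite[\S 3.1]{CHT}. The semisimplification of $\rho_\pi$ on inertia at $w$ is then given by the $\tilde\theta_i$, so the semisimplified reduction of $\rho_\pi$ satisfies the conclusion of the lemma. Therefore $H^*_\sub(K,0,a)_\fn=0$ for $a\gg0$.

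By \eqref{hasse} and induction on $j$, we get $H^*_\sub(K,j,a)_\fn=0$ for every $j$ and all $a\gg0$. Now use descending induction on $j$, starting from $Y_{d+1}=\emptyset$. If the vanishing holds for $j+1$ and all $a$, then $h_j$ is bijective at $\fn$, so the vanishing holds for $j$ and all $a$. This settles the case $?=\sub$.

The same argument applies to $\CF^\vee\otimes\Omega^d$. By Serre duality, $H^i_\can(K,0,a)$ is dual to $H^{d-i}(Y_0,(\CF^\vee\otimes\Omega^d)^\sub(-a))$, and the adjoint of $[KgK]$ is $[Kg^{-1}K]$ for $g$ in the unitary group. Passing to adjoints replaces $\theta$ by $\theta^{-1}$ and an attached representation $\sigma$ by $\sigma^\vee\epsilon^{1-n}$. This does not affect the conclusion of the lemma, so $H^*_\can(K,0,a)_\fn=0$ for all $a$. The remaining cases follow from \eqref{hasse} and \eqref{les}.
\end{proof}

\subsection{Reduction to finite support}
For fixed $i$ and $j$, put
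\[
\CB_K=R^i\beta_*\bigl(\CF^\can|_{Y_j}\otimes^L\CO_D\bigr).
\]
This is a coherent sheaf on $X_K^*\otimes k$, supported on the boundary. By \S\ref{operators}, Hecke operators act on the global sections of $\CB_K(a)$. The edge map
\begin{equation}\label{edge}
H^i_\partial(K,j,a)\to H^0(X_K^*,\CB_K(a))
\end{equation}
commutes with them and with $h_j$. It is an isomorphism for $a\gg0$, because $\omega$ is ample.

\begin{prop}\label{finite}
Suppose that $\lambda$ occurs in $H^*_\partial(K,0,0)$. Then there are $i$ and $j$, and arbitrarily large $a$, for which $\CB_K(a)$ has a nonzero $\lambda$-eigensection with finite support.
\end{prop}

\begin{proof}
Take $j$ maximal such that $\lambda$ occurs in $H^i_\partial(K,j,a_0)$ for some $i$ and $a_0$. By \eqref{hasse}, multiplication by $h_j$ is bijective on the generalized $\lambda$-eigenspaces in all weights. We may therefore lower $a_0$ by any multiple of $N_j$.

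For $a_0\ll0$, every global section of $\CB_K(a_0)$ has finite support. Indeed, the quotient of $\CB_K$ by its largest finitely supported subsheaf has no closed associated points, so its sufficiently negative twists have no sections \cite[no.~74]{FAC}.

Take such an $a_0$ and a $\lambda$-eigenclass $z\in H^i_\partial(K,j,a_0)$. For every $b\geq0$ the class $h_j^bz$ is a nonzero eigenclass. Its image under \eqref{edge} is $h_j^b$ times the image of $z$, so it has finite support. For $b\gg0$ that image is nonzero.
\end{proof}

A section with finite support is the sum of its germs. It can therefore be multiplied by any $k$-valued function $f$ on the points of $X_K^*$. The maps $\varphi^*$ and $\tr_\varphi$ are local over the minimal compactification, and $\varphi$ is finite there. So they preserve finite support, and
\begin{equation}\label{local}
\varphi^*(fs)=(f\circ\varphi)\,\varphi^*s,\qquad \tr_\varphi\bigl((f\circ\varphi)\,s'\bigr)=f\tr_\varphi(s').
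\end{equation}

\subsection{Twisting at the cusps}
Choose a prime $\ell\notin Z$ that splits completely in $F(\sqrt{-1})$, and a character $\chi:\FF_\ell^\times\to k^\times$ of order $4$. Write $K=K^\ell K_\ell$, with $K_\ell=G(\ZZ_\ell)$. For each $m$ let $J_m\subset K_\ell$ be the preimage of $P_m(\FF_\ell)$, and put
\[
\theta_m=\chi\circ\delta_m:J_m\to k^\times,\qquad K(m)=K^\ell\cdot\ker\theta_m.
\]
For $w\mid\ell$, an element of $P_m\cap GL_n(F_w)$ has diagonal blocks $g_1,g_2,g_3$ of sizes $m,n-2m,m$. It acts on $(V/W_m^\perp)_w$ by $g_3$ and on $(V/W_m^\perp)_{w^c}$ by the dual of $g_1$, so $\delta_m=\det g_3/\det g_1$. Thus $\theta_m$ has order $4$, and its restriction to an Iwahori subgroup of $GL_n(F_w)$ contained in $J_m$ is
\begin{equation}\label{neben}
(\underbrace{\chi^{-1},\dots,\chi^{-1}}_{m},1,\dots,1,\underbrace{\chi,\dots,\chi}_{m}).
\end{equation}
Let $\Xi$ be the set of split places $w$, not above $Z$, with $q_w\equiv1\pmod\ell$.

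\begin{prop}\label{twist}
Let $s$ be a finitely supported $\lambda$-eigensection of $\CB_K(a)$ whose support contains a point $x$ of rank $m$. Then $\CB_{K(m)}(a)$ has a nonzero section on which $J_m$ acts by $\theta_m$ and on which the Hecke operators at $\Xi$ act by $\lambda$.
\end{prop}

\begin{proof}
Drop $m$ from the symbols $P,\delta,J,\theta$. Extend $\chi$ to $\af^\times$ by
\[
\af^\times\to\af^\times/\QQ^\times_{>0}=\hat\ZZ^\times\to\FF_\ell^\times\to k^\times,
\]
and let $\psi=\chi\circ\delta$ on $P(\af)$. This character is trivial on $P(\QQ)P^1(\af)$ and on every compact subgroup of $P(\af^\ell)$. It agrees with $\theta$ on $P(\QQ_\ell)\cap J$. Choose representatives $g_1,g_2,\dots$ for $P(\af^\ell)\backslash G(\af^\ell)/K^\ell$. We can then define $f:G(\af)\to k$ by
\[
f(b\,g_r\,\kappa\,\gamma)=\psi(b)\theta(\gamma)\qquad(b\in P(\af),\ \kappa\in K^\ell,\ \gamma\in J),
\]
and $f=0$ elsewhere. Thus $f(g)^4$ is $1$ if $g_\ell\in P(\QQ_\ell)J$ and is $0$ otherwise. By \S\ref{cusps}, $f$ is a function on the points of $X^*_{K(m)}$. Let $\varphi:X^*_{K(m)}\to X_K^*$ be the projection, and put
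\[
s'=f\cdot\varphi^*s.
\]
The group $J$ acts on $s'$ by $\theta$, since it acts on $f$ by $\theta$ and fixes $\varphi^*s$.

\emph{The eigenvalues.} Let $w\in\Xi$ lie above $q$, and let $t\in GL_n(F_w)$ and $g\in G(\af)$. The Iwasawa decomposition for $g^{-1}Pg\cap GL_n(F_w)$ gives $gt=bg\kappa$, with $b\in P\cap GL_n(F_w)$ and $\kappa\in K\cap GL_n(F_w)$. Now $\delta(b)$ is a norm from $F_w$, so it lies in $q_w^{\ZZ}\ZZ_q^\times\subset\QQ_q^\times$. As $q_w\equiv1\pmod\ell$, we get $\psi(b)=1$ and $f(gt)=f(g)$. So $f$ has the same pullback under the two projections of any Hecke correspondence at $w$. By \eqref{local}, multiplication by $f$ commutes with the Hecke operators at $w$, and they act on $s'$ by $\lambda$.

\emph{Nonvanishing.} Suppose that $s'=0$, so that $f^4\varphi^*s=0$. Work over an affine neighborhood of $x$ in $X_K^*$ that contains no other point of the support of $s$. On its preimage choose a regular function $u$ which, at each $y\in\varphi^{-1}(x)$, is congruent to $f(y)^4\in\{0,1\}$ modulo a high power of the maximal ideal. Then $u\,\varphi^*s=0$, so $\Tr(u)s=0$ by \eqref{projection}.

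At principal level $\ell$, the function $\Tr(u)$ is the sum of the translates of $u$ by $K_\ell/\ker\theta$. Evaluate it at a point above $x$, whose cusp is represented by $g\in G(\af)$:
\[
\Tr(u)(x)=\sum_{\gamma\in K_\ell/\ker\theta}f(g\gamma)^4.
\]
Write $g_\ell=b\kappa$, with $b\in P(\QQ_\ell)$ and $\kappa\in K_\ell$. The nonzero terms are those with $\kappa\gamma\in J$, and there are $[J:\ker\theta]=4$ of them. Since $p$ is odd, $\Tr(u)$ is a unit at $x$. So the germ of $s$ at $x$ is zero, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{eisenstein}(ii)}
Let $\lambda$ occur in $H^*_\partial(K,0,0)$, and suppose that $\sigma=\sigma_\lambda$ is irreducible. Apply Proposition \ref{finite}, taking $a$ so large that \eqref{edge} is an isomorphism at each of the finitely many levels $K(m)$. By Proposition \ref{twist}, for some $m$ there are nonzero classes in $H^i_\partial(K(m),j,a)$ on which $J_m$ acts by $\theta_m$ and the operators at $\Xi$ act by $\lambda$. The space of such classes is stable under the Hecke operators outside $Z\cup\{\ell\}$, so it contains an eigenclass. Let $\sigma'$ be the representation attached to that eigenclass. By Lemma \ref{existence} and \eqref{neben}, inertia at a place $w\mid\ell$ does not act by scalars in $\sigma'$, because $\chi\neq\chi^{-1}$.

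On the other hand, $\sigma$ and $\sigma'$ have the same characteristic polynomials at the Frobenius elements of $\Xi$. By Chebotarev's theorem they have the same characteristic polynomials on $\Gamma_{F(\zeta_\ell)}$. The extension $F(\zeta_\ell)/F$ is totally ramified at $w$ and $\sigma$ is unramified at $w$, so $\sigma(\Gamma_{F(\zeta_\ell)})=\sigma(\Gamma_F)$. Hence the restrictions of $\sigma$ and $\sigma'$ to $\Gamma_{F(\zeta_\ell)}$ are irreducible and isomorphic. By Schur's lemma, $\sigma'$ is the twist of $\sigma$ by a character. Inertia at $w$ therefore does act by scalars in $\sigma'$. This contradiction proves the theorem. \qed

\begin{thebibliography}{BLGGT}

\bibitem[An]{An} F. Andreatta, \emph{On two mod $p$ period maps: Ekedahl-Oort and fine Deligne-Lusztig stratifications}, Math. Ann. \textbf{385} (2023); arXiv:2103.12361.

\bibitem[AH]{AH} S. Atanasov and M. Harris, \emph{The Taylor-Wiles method for coherent cohomology, II}, arXiv preprint, December 2021.

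\bibitem[BLGGT]{BLGGT} T. Barnet-Lamb, T. Gee, D. Geraghty and R. Taylor, \emph{Potential automorphy and change of weight}, Ann. of Math. \textbf{179} (2014).

\bibitem[Box]{Box} G. Boxer, \emph{Torsion in the coherent cohomology of Shimura varieties and Galois representations}, thesis, Harvard University, 2015; arXiv:1507.05922.

\bibitem[Br]{Br} S. Brochard, \emph{Proof of de Smit's conjecture: a freeness criterion}, Compos. Math. \textbf{153} (2017); arXiv:1607.02044.

\bibitem[CHT]{CHT} L. Clozel, M. Harris and R. Taylor, \emph{Automorphy for some $l$-adic lifts of automorphic mod $l$ Galois representations}, Publ. Math. IH\'ES \textbf{108} (2008).

\bibitem[ERX]{ERX} M. Emerton, D. Reduzzi and L. Xiao, \emph{Galois representations and torsion in the coherent cohomology of Hilbert modular varieties}, J. reine angew. Math. \textbf{726} (2017).

\bibitem[GK]{GK} W. Goldring and J.-S. Koskivirta, \emph{Strata Hasse invariants, Hecke algebras and Galois representations}, Invent. Math. \textbf{217} (2019); arXiv:1507.05032.

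\bibitem[H90]{H90} M. Harris, \emph{Automorphic forms of $\bar\partial$-cohomology type as coherent cohomology classes}, J. Differential Geom. \textbf{32} (1990).

\bibitem[H13]{H13} M. Harris, \emph{The Taylor-Wiles method for coherent cohomology}, J. reine angew. Math. \textbf{679} (2013).

\bibitem[HLTT]{HLTT} M. Harris, K.-W. Lan, R. Taylor and J. Thorne, \emph{On the rigid cohomology of certain Shimura varieties}, Res. Math. Sci. \textbf{3} (2016).

\bibitem[HZ]{HZ} M. Harris and S. Zucker, \emph{Boundary cohomology of Shimura varieties, III}, M\'em. Soc. Math. Fr. \textbf{85} (2001).

\bibitem[KMSW]{KMSW} T. Kaletha, A. M\'inguez, S. W. Shin and P.-J. White, \emph{Endoscopic classification of representations: inner forms of unitary groups}, arXiv:1409.3731.

\bibitem[Lab]{Lab} J.-P. Labesse, \emph{Changement de base CM et s\'eries discr\`etes}, in: On the stabilization of the trace formula, International Press, 2011.

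\bibitem[Lan12]{Lan12} K.-W. Lan, \emph{Comparison between analytic and algebraic constructions of toroidal compactifications of PEL-type Shimura varieties}, J. reine angew. Math. \textbf{664} (2012).

\bibitem[Lan13]{Lan} K.-W. Lan, \emph{Arithmetic compactifications of PEL-type Shimura varieties}, London Math. Soc. Monographs \textbf{36}, Princeton University Press, 2013.

\bibitem[Lan16]{LanK} K.-W. Lan, \emph{Higher Koecher's principle}, Math. Res. Lett. \textbf{23} (2016).

\bibitem[LS1]{LS1} K.-W. Lan and J. Suh, \emph{Vanishing theorems for torsion automorphic sheaves on compact PEL-type Shimura varieties}, Duke Math. J. \textbf{161} (2012).

\bibitem[LS2]{LS2} K.-W. Lan and J. Suh, \emph{Vanishing theorems for torsion automorphic sheaves on general PEL-type Shimura varieties}, Adv. Math. \textbf{242} (2013).

\bibitem[NT]{NT} J. Newton and J. Thorne, \emph{Torsion Galois representations over CM fields and Hecke algebras in the derived category}, Forum Math. Sigma \textbf{4} (2016).

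\bibitem[P]{P} R. Pink, \emph{Arithmetical compactification of mixed Shimura varieties}, Bonner Math. Schriften \textbf{209} (1990).

\bibitem[Re]{Re} S. Reppen, \emph{Systems of Hecke eigenvalues on subschemes of Shimura varieties}, arXiv:2409.11720.

\bibitem[Sch]{Sch} P. Scholze, \emph{On torsion in the cohomology of locally symmetric varieties}, Ann. of Math. \textbf{182} (2015).

\bibitem[Se55]{FAC} J.-P. Serre, \emph{Faisceaux alg\'ebriques coh\'erents}, Ann. of Math. \textbf{61} (1955).

\bibitem[Se96]{Se} J.-P. Serre, \emph{Two letters on quaternions and modular forms (mod $p$)}, Israel J. Math. \textbf{95} (1996).

\bibitem[Sh]{Sh} S. W. Shin, \emph{On the cohomological base change for unitary similitude groups}, appendix to W. Goldring, \emph{Galois representations associated to holomorphic limits of discrete series}, Compos. Math. \textbf{150} (2014).

\bibitem[Th]{Th} J. Thorne, \emph{On the automorphy of $l$-adic Galois representations with small residual image}, J. Inst. Math. Jussieu \textbf{11} (2012); arXiv:1107.5989.

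\end{thebibliography}

\end{document}
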